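\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ud}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Harmonic measure of radial slits, a variational principle, and the
Gonchar--Baernstein conjecture for a large number of rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Remove from the unit disk $n$ rotated copies of a compact set $K\subset(0,1)$.
The Gonchar--Baernstein conjecture says that the harmonic measure of the unit
circle at the origin is smallest when the copies are evenly spaced. This is
known if $K$ is an interval, and if $n\le 3$. We prove the conjecture for every
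$K$ of positive Lebesgue measure and all sufficiently large $n$, with uniqueness
of the extremal configuration and a stability estimate. We also prove, for
every $n$ and every $K$ of positive capacity, that even spacing is a strict
local minimum of each smooth, convex, strictly increasing integral mean of the
harmonic measure. The first result rests on a variational principle for a
density and a flow, and the second on a Fourier decomposition of the second
variation.
\end{abstract}

\section{Introduction}

\subsection{Harmonic measure of radial slits}

Let $\mathbb D$ be the unit disk and let $K\subset(0,1]$ be compact. For angles
$\alpha_1<\dots<\alpha_n<\alpha_{n+1}=\alpha_1+2\pi$ we put
\[
\Omega_\alpha=\mathbb D\setminus\bigcup_{k=1}^n e^{i\alpha_k}K .
\]
We call the removed sets the \emph{slits}, also when $K$ is not connected.
Let $u_\alpha$ be the harmonic measure of $\partial\mathbb D$ in
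$\Omega_\alpha$, extended by zero to the slits. Thus $u_\alpha(z)$ is the
probability that Brownian motion from $z$ reaches the unit circle without
meeting a slit. For the evenly spaced angles $\alpha_k=2\pi k/n$ we write $u_*$.

Gonchar asked which angles minimize $u_\alpha(0)$ when $K=[r_1,1]$, see
\cite[Problem 7.45]{HL}. The Gonchar--Baernstein conjecture is that
\begin{equation}\label{GB}
u_\alpha(0)\ge u_*(0)
\end{equation}
for every $K$. Its stronger form, which goes back to \cite{Ba}, is
\begin{equation}\label{means}
\int_0^{2\pi}\Phi(u_\alpha(re^{i\theta}))\ud\theta\ge
\int_0^{2\pi}\Phi(u_*(re^{i\theta}))\ud\theta
\end{equation}
for $0<r<1$ and all convex increasing functions $\Phi$.

\subsection{Earlier work}

Dubinin \cite{Du1} proved \eqref{GB} for $K=[r_1,1]$ by his method of
dissymmetrization. Baernstein \cite{Ba} proved \eqref{means} for general $K$
when $n\le3$. Solynin \cite{So} combined dissymmetrization with the method of
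the extremal metric and obtained \eqref{GB} for every interval $K=[r_1,r_2]$.
See \cite{Be} for a survey of problems of this kind, and \cite{Du2} for a
recent discussion of the Gonchar--Baernstein problem in terms of condensers.
We know of no earlier result on \eqref{GB} for $n\ge4$ and disconnected $K$.

Dissymmetrization preserves Dirichlet integrals, and so it compares quantities
that are minima of an energy. The value $u_\alpha(0)$ is instead a mutual
energy of two different potentials, and this is the basic difficulty.

\subsection{Aim of the paper}

Our main aim is to prove \eqref{GB} for arbitrary compact sets
$K\subset(0,1)$ of positive measure, once $n$ is large. The set may have
infinitely many components and empty interior. There is no restriction on the
angles.

The ratio $u_\alpha(0)/u_*(0)$ can be arbitrarily close to $1$ for each $n$,
so an asymptotic formula for $u_\alpha(0)$ would not suffice. We use instead
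an upper bound for $\log(1/u_\alpha(0))$ by the cost of a pair that consists of
a density and a flow. We construct a pair that is exactly optimal for even
spacing. For other spacings it sends more of the flow through the wider gaps,
and we show that this lowers the cost.

\section{Statement of results}

We measure the gaps between consecutive rays by
\[
\lambda_k=\frac{n}{2\pi}(\alpha_{k+1}-\alpha_k),\qquad k=1,\dots,n.
\]
Then $\sum_k\lambda_k=n$, and even spacing means that every $\lambda_k$ is $1$.

\subsection{A large number of rays}

\begin{theorem}\label{thm:main}
Let $K\subset(0,1)$ be compact with $L:=\int_K r^{-1}\ud r>0$. There is
$n_0=n_0(K)$ such that for all $n\ge n_0$ and all angles
$\alpha_1,\dots,\alpha_n$,
\begin{equation}\label{main}
u_\alpha(0)\ge u_*(0)\,
\exp\Big(\frac L8\sum_{k=1}^n\min\{(\lambda_k-1)^2,1\}\Big).
\end{equation}
In particular \eqref{GB} holds, with equality only for evenly spaced angles.
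\end{theorem}

\subsection{Local extremality for any number of rays}

The second result holds for all $n$ and covers the integral means.

\begin{theorem}\label{thm:local}
Let $K\subset(0,1)$ be compact with positive logarithmic capacity, and let
$n\ge2$ and $0<r<1$. Let $\Phi\in C^\infty[0,1]$ be convex with $\Phi'>0$ on
$(0,1]$. There are $c,\delta_0>0$, depending on these data, such that
\[
\int_0^{2\pi}\Phi(u_\alpha(re^{i\theta}))\ud\theta\ge
\int_0^{2\pi}\Phi(u_*(re^{i\theta}))\ud\theta+c\sum_{k=1}^n(\lambda_k-1)^2
\]
whenever $\max_k|\lambda_k-1|\le\delta_0$.
\end{theorem}

The choice $\Phi(s)=s$, $r<\min K$, shows that even spacing is a strict local
minimum of $u_\alpha(0)$, up to rotation.

These theorems do not settle the conjecture in full. For disconnected $K$ we do
not prove \eqref{GB} when $4\le n<n_0(K)$, when $K$ has measure zero, or when
$1\in K$. We obtain \eqref{means} only locally.

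\subsection{Outline of the paper}

Section~\ref{sec:var} contains the variational principle. In
Section~\ref{sec:even} we describe the optimal pair for even spacing when $n$
is large. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.
The proof of Theorem~\ref{thm:local} in Section~\ref{sec:local} uses only the
notation of Section~\ref{sec:coord}.

\section{The variational principle}\label{sec:var}

\subsection{Cylinder coordinates}\label{sec:coord}

We write $z=\exp(\frac2n(-t+iy))$. The punctured disk becomes the half-cylinder
\[
\mathcal C=\{(t,y): t>0,\ y\in\mathbb R/n\pi\mathbb Z\},
\]
and the origin corresponds to $t=\infty$. The rays cut $\mathcal C$ into $n$
half-strips of widths $\pi\lambda_k$, which we call \emph{gaps}. On each ray
the slit occupies the set $A=\{t: e^{-2t/n}\in K\}$. We put
\[
t_1=\min A,\qquad t_2=\max A,\qquad \Lambda=|A|=\tfrac12 nL .
\]
Note that $t_1$ and $t_2$ are fixed positive multiples of $n$.

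In these coordinates we write $U(t,y)$ for $u_\alpha$ and $u(t,x)$ for $u_*$.
The rays of $u$ are at $x\in\pi\mathbb Z$, and $u$ is even and $\pi$-periodic
in $x$.

We say that a function in $H^1_{\rm loc}$ \emph{vanishes on the slits} if it is
locally an $H^1$ limit of functions that are zero near the slits. This applies
to $U$, $u$ and the Green functions of the slit domains. Such functions can be
used as test functions in Green's formula, with no contribution from the slits.
Among locally bounded $H^1_{\rm loc}$ functions they form an ideal.

\subsection{A lower bound for harmonic measure}

\begin{definition}
A pair $(\rho,\Psi)$ of functions on $[0,\infty)\times\mathbb R$ is
\emph{admissible} if both are locally in $H^1$ and
\begin{itemize}
\item[(1)] $\rho\ge0$ is locally bounded, has period $n\pi$ in $y$, and vanishes
on the slits,
\item[(2)] $\Psi(t,y+n\pi)=\Psi(t,y)+n$,
\item[(3)] $\rho=O(t)$ and $|\nabla\rho|+|\nabla\Psi|=O(1)$ as $t\to\infty$.
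\end{itemize}
Its \emph{cost} is
\[
I(\rho,\Psi)=\iint_{\mathcal C}\frac{|J|^2}{4\rho}\ud y\ud t,\qquad
J=(\rho_t-\Psi_y,\ \rho_y+\Psi_t),
\]
with the convention $0/0=0$.
\end{definition}

The next inequality is a form of the logarithmic transformation used by
Donsker and Varadhan \cite{DV} for principal eigenvalues and by Fleming
\cite{Fl} for exit probabilities. We include the proof.

\begin{proposition}\label{prop:var}
Every admissible pair satisfies $n\log(1/u_\alpha(0))\le I(\rho,\Psi)$.
\end{proposition}

\begin{proof}
Let $\varphi=\log(U+\epsilon)$ with $\epsilon>0$. The gradient of $U$ decays
exponentially as $t\to\infty$, and $U_t\le0$ at $t=0$. Green's formula for $U$
with the test function $\rho/(U+\epsilon)$ therefore gives
\[
\iint_{\mathcal C}\big(\nabla\rho\cdot\nabla\varphi-\rho|\nabla\varphi|^2\big)
=-\int_{t=0}\frac{\rho\,U_t}{1+\epsilon}\ud y\ge0 .
\]
Since $\varphi$ is constant at $t=0$ and has a limit at $t=\infty$, Stokes'
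theorem and (2) give
\[
\iint_{\mathcal C}(-\Psi_y\varphi_t+\Psi_t\varphi_y)
=n\log\frac{1+\epsilon}{u_\alpha(0)+\epsilon}.
\]
Adding these we obtain
\begin{equation}\label{varstep}
n\log\frac{1+\epsilon}{u_\alpha(0)+\epsilon}\le
\iint_{\mathcal C}\big(J\cdot\nabla\varphi-\rho|\nabla\varphi|^2\big),
\end{equation}
with equality if $\rho=0$ at $t=0$. The integrand is at most $|J|^2/(4\rho)$,
and we let $\epsilon\to0$.
\end{proof}

\subsection{The optimal pair for even spacing}

We put $S=u_*(0)$ and $\Theta=\log(1/S)$. Let $g$ be the positive multiple of
the Green function of the evenly slit disk, with pole at the origin, for which
$\int_0^\pi g_t(0,x)\ud x=1$. Both $u$ and $g$ vanish on the slits and are
harmonic off them. Hence $g\nabla u-u\nabla g$ is divergence free in the whole
half-plane $t>0$, in the sense of distributions.

\begin{definition}
From now on $\rho$ and $\Psi$ denote the functions given by
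\[
\rho=ug,\qquad \Psi_x=ug_t-gu_t,\qquad \Psi_t=gu_x-ug_x,
\]
where the additive constant is chosen so that $\Psi$ is odd in $x$.
\end{definition}

The symmetries of $u$ and $g$ and the normalization of $g$ give
\begin{equation}\label{sym}
\Psi(t,0)=0,\qquad \Psi(t,\pi-x)=1-\Psi(t,x),\qquad \rho(t,\pi-x)=\rho(t,x).
\end{equation}
This pair is admissible for even spacing, with $J=2g\nabla u$. Equality holds
in \eqref{varstep}, where the integrand is
$g|\nabla u|^2(u+2\epsilon)/(u+\epsilon)^2$. This increases to
$g|\nabla u|^2/u=|J|^2/(4\rho)$ as $\epsilon\downarrow0$. Thus
\begin{equation}\label{exact}
\Theta=\int_0^\infty\!\!\int_0^\pi
\frac{(\rho_t-\Psi_x)^2+(\rho_x+\Psi_t)^2}{4\rho}\ud x\ud t .
\end{equation}

\section{Even spacing with a large number of rays}\label{sec:even}

In this section and the next we assume that $L>0$ and that $n$ is large.
Unless we say otherwise, $c$ and $C$ are positive constants that depend only
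on $K$, and so are the constants implied by $O(\cdot)$ and $\asymp$. If $B$ is
a set of values of $t$, then $\iint_B$ is the integral over $B\times(0,\pi)$.

\subsection{Estimates away from the slits}

\begin{lemma}\label{lem:free}
Put $\sigma(t)=e^{-c(n+t)}$, with $c$ small enough.
\begin{enumerate}
\item[\rm(a)] For $0<t\le t_1/2$ we have $u\asymp1$, $g\asymp t$ and
$|\rho_t-\Psi_x|\le Ct/n$.
\item[\rm(b)] For $t\ge t_2+n$ we have $u\asymp S$, $g\asymp t/S$ and
$|\rho_t-\Psi_x|\le C\sigma$.
\item[\rm(c)] In both ranges
\[
\rho\asymp t,\qquad |\rho_x|+|\Psi_t|\le Ct\sigma,\qquad
|\Psi_x-1/\pi|\le C\sigma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We expand $u$ and $g$ in the functions $\cos 2kx$. The coefficients of a
nonnegative function are at most twice its mean in absolute value.

For $t<t_1$ the means of $u$ and $g$ are $1-\kappa t$ and $t/\pi$, where
$0\le\kappa\le1/t_1$. The $k$th coefficients are $\sinh(2kt)/\sinh(2kt_1)$
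times numbers bounded by $2$ and $2t_1/\pi$, respectively. For $t\le t_1/2$
the nonconstant parts and their $x$-derivatives are therefore $O(te^{-cn})$,
and their $t$-derivatives are $O(e^{-cn})$.

For $t>t_2$ the mean of $u$ is $S$. The mean $\bar g$ of $g$ is affine there,
and its slope is $1/(\pi S)$ because $\int_0^\pi\Psi_x\ud x=1$. Since $g$ is
subharmonic on $\mathcal C$, the function $\bar g$ is convex on $[0,\infty)$,
with $\bar g(0)=0$. Hence $t-t_2\le\pi S\bar g(t)\le t$. The $k$th coefficients
are $e^{-2k(t-t_2)}$ times numbers bounded by $2S$ and $2\bar g(t_2)$.

All the statements follow, since $\rho_t-\Psi_x=2gu_t$ and
$t_1\asymp t_2\asymp n$.
\end{proof}

We divide the $t$-axis into
\[
M=[t_1/4,\ t_2+2n],\qquad N=(0,\infty)\setminus M .
\]
Lemma~\ref{lem:free} gives
\begin{equation}\label{ends}
\iint_N\frac{(\rho_t-\Psi_x)^2+\rho_x^2+\Psi_t^2}{\rho}\le C .
\end{equation}

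\subsection{A rough lower bound}

The following lemma holds for arbitrary angles.

\begin{lemma}\label{lem:rough}
Let $\ell\in\{1,2\}$ and $\gamma>0$. If some $\lambda_k\ge\ell$, then
\[
\log\frac1{u_\alpha(0)}\le(1+\gamma)\frac\Lambda\ell+C_\gamma\log n
\]
for large $n$, where $C_\gamma$ and the threshold for $n$ depend only on $K$
and $\gamma$.
\end{lemma}

\begin{proof}
Cover $K$ by a finite union $K'\subset(0,1)$ of closed intervals with
$\int_{K'}r^{-1}\ud r\le(1+\gamma)L$. Let $A'$, $t_1'$, $t_2'$ correspond to
$K'$. Take a half-strip of width $\pi\ell$ without slits, and let $y=y_0$ be
its center line.

Let $[s,s']$ be a component of $A'$. By Harnack's inequality
$U\ge cU(s,y_0)$ on the middle third of the cross section of the half-strip at
$t=s$. In the part $t>s$ of the half-strip, this segment has harmonic measure
at least $ce^{-(s'-s)/\ell}$ at $(s',y_0)$, by separation of variables. Thus
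\[
U(s',y_0)\ge c\,e^{-(s'-s)/\ell}\,U(s,y_0).
\]

Regard $U$ as a periodic function on the half-plane. For $t\ge t_1'/2$ it is
positive and harmonic in the disk about $(t,y_0)$ of radius
$d(t)=\max\{1,\operatorname{dist}(t,A'\cup\{0\})\}$. So
$|\partial_t\log U(t,y_0)|\le2/d(t)$. The integral of this bound over
$[t_1'/2,t_2'+n]\setminus A'$ is at most $C_\gamma\log n$.

Finally $U(t_1'/2,y_0)\ge1/2$ by comparison with $1-t/t_1'$, and
$u_\alpha(0)\ge cU(t_2'+n,y_0)$ by Harnack's inequality in $|z|<\min K'$.
Multiplying these estimates we get the lemma.
\end{proof}

\subsection{Concentration of the energy}

We introduce
\[
h_1=\frac{\rho_t^2+\Psi_t^2}{4\rho},\qquad
h_2=\frac{\rho_x^2+\Psi_x^2}{4\rho},\qquad h=h_1+h_2,\qquad
m(t)=\int_0^\pi\rho\ud x .
\]

\begin{lemma}\label{lem:energy}
We have $\iint_Mh=\Theta+O(1)$.
\end{lemma}

\begin{proof}
Note that $2h=g|\nabla u|^2/u+u|\nabla g|^2/g$. Put
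$l=\log\frac{g+\epsilon}{u+\epsilon}$. On the part of the cylinder with
$t\in M$ we apply Green's formula to $u$ with the test function $g(1-l)$, and
to $g$ with the test function $u(1+l)$. The sum of the two integrands is
\[
\frac{g|\nabla u|^2}{u+\epsilon}+\frac{u|\nabla g|^2}{g+\epsilon}
+\Big(\frac{\epsilon}{u+\epsilon}+\frac{\epsilon}{g+\epsilon}\Big)
\nabla u\cdot\nabla g .
\]
Monotone and dominated convergence give, as $\epsilon\to0$,
\[
2\iint_Mh=\Big[\int_0^\pi\Big(\rho_t+\Psi_x\log\frac gu\Big)\ud x
\Big]_{t=t_1/4}^{t=t_2+2n}.
\]
At both endpoints Lemma~\ref{lem:free} shows that $\rho_t=O(1)$ and that
$\Psi_x$ is positive, with integral $1$. It also gives $g/u\asymp n$ at the
lower endpoint and $g/u\asymp n/S^2$ at the upper one.
\end{proof}

Let $R=\sqrt\rho$. For almost every $t\in A$ we have
$R(t,\cdot)\in H^1_0(0,\pi)$. Since $\int_0^\pi\Psi_x\ud x=1$, we can write
\begin{equation}\label{defs}
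\int_0^\pi h_2\ud x=1+s(t),\qquad
s(t)=\int_0^\pi(R_x^2-R^2)\ud x+\int_0^\pi\Big(\frac{\Psi_x}{2R}-R\Big)^2\ud x .
\end{equation}
Both terms of $s(t)$ are nonnegative for such $t$, the first by Wirtinger's
inequality. It follows that $\iint_Mh\ge\Lambda$. On the other hand,
Lemma~\ref{lem:rough} with $\ell=1$ gives $\Theta\le\Lambda+o(n)$. By
Lemma~\ref{lem:energy} we conclude that
\begin{equation}\label{Thetalow}
\Theta\ge\Lambda-C
\end{equation}
and
\begin{equation}\label{excess}
\int_As(t)\ud t+\iint_Ah_1+\iint_{M\setminus A}h=o(n).
\end{equation}
We also record that, by the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\int_0^\pi\frac{\Psi_x^2}{4\rho}\ud x\ge\frac1{4m(t)}
\qquad\text{for almost every } t>0 .
\end{equation}

\subsection{Definition and properties of the cut-off}

We shall change $\rho$ by different factors in different gaps. The following
function allows us to do so without creating jumps across the rays.

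\begin{definition}
For $0<\varepsilon<1$ and $0\le x\le\pi$ we define
\[
\zeta(t,x)=\min\Big\{1,\frac x\varepsilon,\frac{\pi-x}\varepsilon\Big\}\,
\min\{1,(2-m(t))_+\},\qquad t\in M,
\]
and $\zeta=0$ for $t\in N$. We also put
\[
\mathcal G=\{t\in A: m(t)\le1\}\times[\varepsilon,\pi-\varepsilon],\qquad
\mathcal B=(M\times(0,\pi))\setminus\mathcal G .
\]
\end{definition}

By Lemma~\ref{lem:free}(c), $\zeta$ vanishes unless $t_1/2<t<t_2+n$. It
belongs to $H^1$ and vanishes for $x=0$ and $x=\pi$. On $\mathcal G$ we have
$\zeta=1$, and so $\nabla\zeta=0$ almost everywhere there.

\begin{lemma}\label{lem:cut}
For fixed $\varepsilon$ we have, as $n\to\infty$,
\[
\Big|\iint_{\mathcal G}h_2-\Lambda\Big|+\iint_{\mathcal B}h
+\iint_M\rho|\nabla\zeta|^2\le C\varepsilon n+o(n).
\]
\end{lemma}

\begin{proof}
Let $t\in A$ and $D=(0,\varepsilon)\cup(\pi-\varepsilon,\pi)$. Write
$R=\gamma\sin x+R^\perp$, with $R^\perp$ orthogonal to $\sin x$. The sine
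series and \eqref{defs} give $\gamma^2\le1+s$ and
$\int_0^\pi(R^\perp_x)^2\le\frac43s$. Hence
\begin{equation}\label{edge}
\varepsilon^{-2}\int_DR^2\ud x\le\int_DR_x^2\ud x\le C(\varepsilon+s).
\end{equation}
Since $(\Psi_x/2R)^2\le2R^2+2(\Psi_x/2R-R)^2$, we get
$\int_Dh_2\ud x\le C(\varepsilon+s)$.

If $t\in A$ and $m(t)>1$, then $1+s\ge m+1/(4m)\ge5/4$ by Wirtinger's
inequality and \eqref{CS}. In that case $\int_0^\pi h_2\ud x\le5s$. Together
with \eqref{defs} and \eqref{excess}, these estimates bound the first two terms
in the lemma.

For the third term, we have $m'^2\le4m\int_0^\pi h_1\ud x$, and so
$\int_0^\pi\rho\zeta_t^2\ud x\le16\int_0^\pi h_1\ud x$. For $t\in A$ the
integral $\int_0^\pi\rho\zeta_x^2\ud x$ is bounded by \eqref{edge}. For
$t\in M\setminus A$ it is zero unless $m(t)<2$, and then by \eqref{CS} it is at
most $2\varepsilon^{-2}\le16\varepsilon^{-2}\int_0^\pi h\ud x$. We integrate
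in $t$ and use \eqref{excess} again.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Suppose first that some $\lambda_k\ge2$. Lemma~\ref{lem:rough} with
$\gamma=1/4$ and \eqref{Thetalow} give
\[
\log\frac{u_\alpha(0)}{S}\ge\frac38\Lambda-C\log n\ge\frac\Lambda4=\frac{nL}8
\]
for large $n$, which implies \eqref{main}. We may therefore assume that all
$\lambda_k<2$. We put
\[
V=\frac1n\sum_{k=1}^n(\lambda_k-1)^2\le1,
\]
and we have to prove that $\log(u_\alpha(0)/S)\ge\Lambda V/4$.

\subsection{Distribution of the flow}

We call the $k$th gap \emph{wide} if $\lambda_k\ge1/2$, and \emph{narrow}
otherwise. The amount of flow that will pass between its slits is
\[
p_k=\begin{cases}\lambda_k^2/Z&\text{for a wide gap},\\
0&\text{for a narrow gap},\end{cases}
\qquad Z=\frac1n\sum_{\rm wide}\lambda_k^2 .
\]

\begin{lemma}\label{lem:p}
We have $\sum_kp_k=n$, and $1/8\le p_k\le4$ for every wide gap. Moreover
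\[
\sum_{k=1}^n(p_k-1)^2\le CnV,\qquad
\sum_{k=1}^n\frac{p_k}{\lambda_k}\le n-\frac{nV}2 .
\]
\end{lemma}

\begin{proof}
Since $\sum_k\lambda_k=n$,
\[
nZ=n+\sum_{\rm wide}(\lambda_k-1)^2+\sum_{\rm narrow}(1-2\lambda_k).
\]
Thus $1\le Z\le1+V\le2$. For a wide gap this gives the bounds on $p_k$ and
$|p_k-1|\le3|\lambda_k-1|+V$. For a narrow gap $|p_k-1|\le2|\lambda_k-1|$.
Finally
\[
Z\Big(n-\sum_k\frac{p_k}{\lambda_k}\Big)=\sum_{\rm wide}\lambda_k(\lambda_k-1)
=\sum_{\rm wide}(\lambda_k-1)^2+\sum_{\rm narrow}(1-\lambda_k)\ge nV .\qedhere
\]
\end{proof}

Near the two ends of the cylinder the flow has to be proportional to the width.
Let $\beta(t)$ be the continuous function that is $0$ on $N$, is $1$ on
$[t_1/2,t_2+n]$, and is affine on each of the two remaining intervals. We
denote the union of these two intervals by $T$. Then
\begin{equation}\label{onT}
|T|\le Cn,\qquad\text{and}\qquad
|\beta'|\le C/n,\quad\rho\asymp n,\quad0\le\Psi\le1,\quad\zeta=0
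\quad\text{for } t\in T,\ 0\le x\le\pi .
\end{equation}
We put
\[
q_k(t)=\lambda_k+(p_k-\lambda_k)\beta(t),\qquad
P_k(t)=\sum_{j<k}q_j(t)+\tfrac12q_k(t).
\]
Then $\sum_kq_k=n$ for all $t$, and by Lemma~\ref{lem:p}
\begin{equation}\label{Pprime}
|P_k'|\le|\beta'|\sum_j|p_j-\lambda_j|\le C\sqrt V .
\end{equation}

\subsection{Definition of the trial pair}

In the $k$th gap we measure $y$ from the $k$th ray, so that
$0\le y\le\pi\lambda_k$.

\begin{definition}
In a wide gap we put $x=y/\lambda_k$ and define
\[
\widehat\rho=\big(1+(p_k-1)\zeta(t,x)\big)\rho(t,x),\qquad
\widehat\Psi=P_k+q_k\big(\Psi(t,x)-\tfrac12\big).
\]
In a narrow gap we put $x=\min\{y,\pi\lambda_k-y\}$ and define
\[
\widehat\rho=\big(1-\zeta(t,x)\big)^2\rho(t,x),\qquad
\widehat\Psi=P_k+q_k\Big(\frac y{\pi\lambda_k}-\frac12\Big).
\]
\end{definition}

On the $k$th ray the traces from both sides are $\widehat\rho=\rho(t,0)$ and
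$\widehat\Psi=\sum_{j<k}q_j$. Around the cylinder $\widehat\Psi$ increases by
$n$. The function $\widehat\rho$ vanishes on the slits, as one sees by making
the same changes of variable in even periodic approximations of $\rho$. Hence
the pair is admissible. We write $\widehat J$ for its vector field.

In what follows $\eta$ stands for any quantity of the form
$C\varepsilon+o(1)$. The $o(1)$ term depends on $K$ and $\varepsilon$, but not
on the angles.

\subsection{The cost of a wide gap}

Let $I_k$ be the integral of $|\widehat J|^2/(4\widehat\rho)$ over a wide gap.
We drop the index $k$ from $\lambda$, $p$, $q$, $P$ and write
$w=1+(p-1)\zeta$. Then
\[
\widehat J=(J_1,\ J_2+P'),\qquad
J_1=(w\rho)_t-\frac{q\Psi_x}\lambda,\qquad
J_2=\frac{(w\rho)_x}\lambda+q\Psi_t+q'\big(\Psi-\tfrac12\big).
\]
By \eqref{sym}, $J_2$ is odd and $w\rho$ is even under $x\mapsto\pi-x$. The
term in the cost that is linear in $P'$ therefore integrates to zero. The term
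that is quadratic in $P'$ is at most $CV$, by \eqref{onT} and \eqref{Pprime}.
So
\begin{equation}\label{deff}
I_k\le f(\lambda_k,p_k)+CV,\qquad
f(\lambda,p)=\int_0^\infty\!\!\int_0^\pi
\lambda\,\frac{J_1^2+J_2^2}{4w\rho}\ud x\ud t .
\end{equation}
The function $f$ is the same for all wide gaps, and by \eqref{exact} we have
the exact identity $f(1,1)=\Theta$.

\begin{lemma}\label{lem:f}
On the rectangle $[\frac12,2]\times[\frac18,4]$ we have
\[
f(\lambda,p)=\Lambda\,\frac p\lambda+f_0(\lambda,p),\qquad
\|f_0\|_{C^2}\le\eta n .
\]
\end{lemma}

\begin{proof}
On $\mathcal G$ we have $w=q=p$, $q'=0$ and $\nabla w=0$ almost everywhere. The
integrand in \eqref{deff} is then
\[
\frac p\lambda h_2+p\lambda h_1+ph_3,\qquad
h_3=\frac{\rho_x\Psi_t-\rho_t\Psi_x}{2\rho},\qquad |h_3|\le2\sqrt{h_1h_2}.
\]
By Lemma~\ref{lem:cut} the integral of $h_2$ over $\mathcal G$ differs from
$\Lambda$ by at most $\eta n$. Those of $h_1$ and $h_3$ are $o(n)$, by
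\eqref{excess} and the Cauchy--Schwarz inequality.

On $\mathcal B$ we use $1/8\le w\le4$, $\nabla w=(p-1)\nabla\zeta$ and
$q'=(p-\lambda)\beta'$. The integrand and its derivatives of order at most two
with respect to $(\lambda,p)$ are bounded by
\[
C\big(h+\rho|\nabla\zeta|^2+\beta'^2/\rho\big).
\]
This has integral at most $\eta n$, by Lemma~\ref{lem:cut} and \eqref{onT}.

For $t\in N$ we have $w=1$ and $q=\lambda$, so that $J_1=\rho_t-\Psi_x$ and
$J_2=\rho_x/\lambda+\lambda\Psi_t$. By \eqref{ends} this part contributes at
most $C$ to the $C^2$ norm.
\end{proof}

Let $f_1$ be the first order Taylor polynomial of $f_0$ at $(1,1)$. We obtain
\begin{equation}\label{gapcost}
I_k\le\Lambda\frac{p_k}{\lambda_k}+f_1(\lambda_k,p_k)
+\eta n\big((\lambda_k-1)^2+(p_k-1)^2\big)+CV .
\end{equation}

\subsection{The cost of a narrow gap}

For a narrow gap we let $I_k$ be the integral of
$|\widehat J|^2/(4\widehat\rho)$ over the part $t\ge1$ of the gap. The map
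$y\mapsto x$ is two-to-one and piecewise isometric. Thus
\[
\frac{|\nabla\widehat\rho|^2}{4\widehat\rho}
=\big|\nabla\big((1-\zeta)R\big)\big|^2
\le2(1-\zeta)^2h+2\rho|\nabla\zeta|^2 ,
\]
and by Lemma~\ref{lem:cut} the integral of this over $t\in M$ is at most
$\eta n$. For $t\in M\setminus T$ we have $\nabla\widehat\Psi=0$, since
$p_k=0$. For $t\in T$ we have $|\nabla\widehat\Psi|\le C$, so that
$|\nabla\widehat\Psi|^2/\widehat\rho$ has integral at most $C$ by \eqref{onT}.
For $t\in N$ we have $\widehat J=(\rho_t-1/\pi,\pm\rho_x)$. The cost of
$N\cap[1,\infty)$ is at most $C$, by \eqref{ends} and Lemma~\ref{lem:free}(c).

Altogether $I_k\le\eta n$. Since $p_k=0$ and $|f_1(\lambda_k,0)|\le\eta n$, the
inequality \eqref{gapcost} holds for narrow gaps too.

It remains to deal with $0<t<1$. If there is at least one narrow gap, we add
$(1-t)_+/n$ to $\widehat\rho$ on the whole cylinder. The pair remains
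admissible, and is unchanged for $t\ge1$. By Lemma~\ref{lem:free} the new pair
satisfies $|\widehat J|\le C/n$ and $\widehat\rho\ge c/n$ for $0<t<1$, in every
gap. This region has area $n\pi$, so its cost is at most $C$. The presence of a
narrow gap implies $nV\ge1/4$. If there is no narrow gap we make no change.
In both cases
\begin{equation}\label{total}
I(\widehat\rho,\widehat\Psi)\le\sum_{k=1}^nI_k+CnV .
\end{equation}

\subsection{Conclusion of the proof}

The function $f_1$ is affine and $\sum_k\lambda_k=\sum_kp_k=n$. Hence
\[
\sum_{k=1}^nf_1(\lambda_k,p_k)=nf_0(1,1)=n(\Theta-\Lambda).
\]
We sum \eqref{gapcost} over $k$ and use Lemma~\ref{lem:p}, \eqref{total} and
Proposition~\ref{prop:var}. After division by $n$ we find
\[
\log\frac1{u_\alpha(0)}\le\Theta-V\Big(\frac\Lambda2-\eta n-C\Big).
\]
Recall that $\Lambda=nL/2$ and $\eta=C\varepsilon+o(1)$. We first choose
$\varepsilon$ small and then $n_0$ large, both depending only on $K$, so that
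$\eta n+C\le\Lambda/4$ for $n\ge n_0$. Then
\[
\log\frac{u_\alpha(0)}{u_*(0)}\ge\frac{\Lambda V}4
=\frac L8\sum_{k=1}^n(\lambda_k-1)^2,
\]
which proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

Now $K$, $n$, $r$ and $\Phi$ are fixed, and constants may depend on all of
them. We write $\delta_k=\lambda_k-1$, so that $\sum_k\delta_k=0$, and
$|\delta|^2=\sum_k\delta_k^2$. The circle $|z|=r$ corresponds to $t=t_0$.

For a measure $\mu$ of finite energy, let $G_\alpha\mu\in H^1_0(\Omega_\alpha)$
be the solution of $-\Delta G_\alpha\mu=\mu$. We regard it as a function on
$\mathcal C$, and we write $G_*$ in the case of even spacing. Measures
$\phi(t)\ud t$ on a line $y=\text{const}$ with $|\phi(t)|\le e^{-t}$ have
uniformly bounded energy.

\subsection{The adjoint function}

\begin{definition}
Let $F(x)=\Phi'(u(t_0,x))$, and let $v$ be the potential $G_*$ of the measure
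$F(x)\ud x$ on the circle $t=t_0$. We put
\[
a(t)=-u_{xx}(t,\pi/2),\qquad b(t)=-v_{xx}(t,\pi/2).
\]
\end{definition}

The function $v$ is bounded, even and $\pi$-periodic in $x$, and positive off
the slits. Since $F$ is smooth on $(0,\pi)$, all $x$-derivatives of $u$ and $v$
are continuous near the line $x=\pi/2$. Those of positive order are $O(e^{-t})$
there.

\begin{lemma}\label{lem:ab}
The functions $a$ and $b$ are nonnegative and not identically zero.
\end{lemma}

\begin{proof}
Fix $x_0\in(0,\pi/2)$ and consider $u(t,x_0+y)-u(t,x_0-y)$ for $0<y<\pi/2$.
The first term is harmonic and $u$ is subharmonic, so the difference is
superharmonic. It has finite Dirichlet integral and vanishes for $t=0$, $y=0$
and $y=\pi/2$. Hence it is nonnegative, and $u_x(t,x_0)\ge0$.

As $\Phi$ is convex, $F$ is then nondecreasing on $(0,\pi/2)$. Being even and
$\pi$-periodic, it satisfies $F(x_0+y)\ge F(x_0-y)$. On the whole cylinder
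$-\Delta v$ is at most the measure $F\ud x$, with equality off the slits. So
$v(t,x_0+y)-v(t,x_0-y)$ is superharmonic as well, and $v_x(t,x_0)\ge0$. Since
$u_x=v_x=0$ for $x=\pi/2$, we get $a,b\ge0$.

If $b\equiv0$, then $v_x$ has zero Cauchy data on $x=\pi/2$. It is harmonic for
$0<x<\pi$, $t\ne t_0$, and so it vanishes identically. Then $v$ is a positive
continuous function of $t>0$ alone. This is impossible, because $v$ vanishes on
the slits and these have positive capacity. The same argument applies to $a$.
\end{proof}

\subsection{The second variation}

Let $\Gamma_k$ be the center line of the $k$th gap. We write $a_k$ and $b_k$
for the measures $a(t)\ud t$ and $b(t)\ud t$ on $\Gamma_k$, and we define
\[
H^\alpha_{jk}=\int G_\alpha a_k\ud b_j .
\]
For even spacing we denote this matrix by $H^*$.

\begin{lemma}\label{lem:second}
As $\delta\to0$,
\[
\int_0^{n\pi}\Phi(U(t_0,y))\ud y-\int_0^{n\pi}\Phi(u(t_0,x))\ud x
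\ge\pi^2\sum_{j,k}H^*_{jk}\delta_j\delta_k-C|\delta|^3 .
\]
\end{lemma}

\begin{proof}
Let $d(y)$ be the distance from $y$ to the nearest ray, and put
$\tilde u=u(t,d(y))$ and $\tilde v=v(t,d(y))$. Let $\nu$ be the measure
$\Phi'(\tilde u)\ud y$ on $t=t_0$. Between two consecutive center lines
$\tilde u$ and $\tilde v$ are translates of $u$ and $v$. Off the slits we
therefore have
\[
\Delta\tilde u=\mu,\qquad \Delta\tilde v=\mu'-\nu,
\]
where $\mu$ and $\mu'$ are carried by the center lines. Their densities on
$\Gamma_k$ are
\begin{equation}\label{kinks}
\begin{aligned}
-2u_x(t,\pi\lambda_k/2)&=\pi\delta_ka(t)+O(|\delta_k|^3e^{-t}),\\
-2v_x(t,\pi\lambda_k/2)&=\pi\delta_kb(t)+O(|\delta_k|^3e^{-t}),
\end{aligned}
\end{equation}
since $u$ and $v$ are even about $x=\pi/2$. The functions $U-\tilde u$ and
$\tilde v$ belong to $H^1_0(\Omega_\alpha)$. Hence $U-\tilde u=G_\alpha\mu$ and
$G_\alpha\nu=\tilde v+G_\alpha\mu'$. By the convexity of $\Phi$ and the
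symmetry of $G_\alpha$,
\begin{equation}\label{convex}
\int_{t=t_0}\big(\Phi(U)-\Phi(\tilde u)\big)\ud y\ge\int G_\alpha\mu\ud\nu
=\int\tilde v\ud\mu+\int G_\alpha\mu\ud\mu' .
\end{equation}

Using $u_x(t_0,\pi/2)=0$ and $\sum_k\delta_k=0$ we find
\[
\int_{t=t_0}\Phi(\tilde u)\ud y
=\sum_k2\int_0^{\pi\lambda_k/2}\Phi(u(t_0,x))\ud x
=\int_0^{n\pi}\Phi(u(t_0,x))\ud x+O(|\delta|^3).
\]
On $\Gamma_k$ we have $\tilde v=v(t,\pi/2)+O(\delta_k^2)$. So \eqref{kinks} and
$\sum_k\delta_k=0$ give $\int\tilde v\ud\mu=O(|\delta|^3)$. The last term in
\eqref{convex} is $\pi^2\sum H^\alpha_{jk}\delta_j\delta_k+O(|\delta|^4)$.

Finally, stretch each gap linearly in $y$ to width $\pi$. This maps the slits
and the measures $a_k$, $b_k$ to those of the evenly spaced configuration, and
it changes Dirichlet integrals by a factor $1+O(|\delta|)$. Hence
$H^\alpha_{jk}=H^*_{jk}+O(|\delta|)$, and the lemma follows.
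\end{proof}

\subsection{Positivity of the second variation}

The positivity of $G_*$ as a quadratic form does not apply directly to $H^*$,
because $a$ and $b$ are different functions. We use a pointwise positivity in
each Fourier mode instead.

\begin{lemma}\label{lem:pos}
The matrix $H^*$ is positive definite.
\end{lemma}

\begin{proof}
By rotation and reflection symmetry, $H^*$ is a symmetric circulant matrix. We
number the gaps modulo $n$ and shift $y$ so that $\Gamma_k$ is the line
$y=k\pi$. The eigenvalues of $H^*$ are the numbers
\begin{equation}\label{eig}
\int_0^\infty b(t)\,W(t,0)\ud t,\qquad W=\sum_ke^{ik\vartheta}\,G_*a_k,
\end{equation}
where $\vartheta\in\frac{2\pi}n\mathbb Z$ and $0\le\vartheta\le\pi$. We have
\[
W(t,y+\pi)=e^{i\vartheta}W(t,y),\qquad W(t,-y)=\overline{W(t,y)} .
\]
An $H^1_0$ function with these two symmetries is determined by its real and
imaginary parts $W_1$, $W_2$ on $0<y<\pi/2$. These are arbitrary functions of
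finite Dirichlet integral that vanish for $t=0$ and on the slit, and satisfy
\begin{equation}\label{constraints}
W_2=0\quad\text{for }y=0,\qquad
\sin(\vartheta/2)\,W_1=\cos(\vartheta/2)\,W_2\quad\text{for }y=\pi/2 .
\end{equation}
By Dirichlet's principle, the pair that corresponds to $W$ is the unique
minimizer in this class of
\[
\int_0^\infty\!\!\int_0^{\pi/2}\big(|\nabla W_1|^2+|\nabla W_2|^2\big)\ud y\ud t
-\int_0^\infty a(t)\,W_1(t,0)\ud t .
\]
Both $\sin(\vartheta/2)$ and $\cos(\vartheta/2)$ are nonnegative, so
$(|W_1|,|W_2|)$ also satisfies \eqref{constraints}. Since $a\ge0$, passing to
this pair does not increase the functional. By uniqueness $W_1\ge0$.

Thus $\operatorname{Re}W$ is nonnegative in the half-strip $|y|<\pi/2$, where
$-\Delta\operatorname{Re}W=a_0$ is a nonzero positive measure. By the strong
minimum principle $W(t,0)=\operatorname{Re}W(t,0)>0$ for all $t>0$. By
Lemma~\ref{lem:ab} the number \eqref{eig} is positive.
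\end{proof}

\subsection{Conclusion of the proof}

By Lemma~\ref{lem:pos}, the right-hand side in Lemma~\ref{lem:second} is at
least $c|\delta|^2$ for small $|\delta|$. The substitution $\theta=2y/n$ gives
Theorem~\ref{thm:local}. \qed

\begin{thebibliography}{9}

\bibitem{Ba} A. Baernstein II, On the harmonic measure of slit domains,
\emph{Complex Variables Theory Appl.} 9 (1987), 131--142.

\bibitem{Be} D. Betsakos, Geometric theorems and problems for harmonic measure,
\emph{Rocky Mountain J. Math.} 31 (2001), 773--795.

\bibitem{DV} M.D. Donsker and S.R.S. Varadhan, On a variational formula for the
principal eigenvalue for operators with maximum principle,
\emph{Proc. Nat. Acad. Sci. USA} 72 (1975), 780--783.

\bibitem{Du1} V.N. Dubinin, On the change in harmonic measure under
symmetrization, \emph{Math. USSR-Sb.} 52 (1985), 267--273.

\bibitem{Du2} V.N. Dubinin, On the dissymmetrization theorem,
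\emph{Sib. \`Elektron. Mat. Izv.} 20 (2023), 477--485.

\bibitem{Fl} W.H. Fleming, Exit probabilities and optimal stochastic control,
\emph{Appl. Math. Optim.} 4 (1978), 329--346.

\bibitem{HL} W.K. Hayman and E.F. Lingham, \emph{Research Problems in Function
Theory (New Edition)}, arXiv:1809.07200.

\bibitem{So} A.Yu. Solynin, Harmonic measure of radial line segments and
symmetrization, \emph{Sb. Math.} 189 (1998), 1701--1718.

\end{thebibliography}

\end{document}
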